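\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof that regular graphs of even degree are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $m$ edges is antimagic if its edges can be numbered $1,\ldots,m$ so that no two vertices have the same sum of incident numbers. Regular graphs of even degree at least four are known to be antimagic. Both published proofs depend on a delicate theorem about covering a bipartite graph by a matching and disjoint paths of length two. This paper gives a shorter proof, whose only tools are K\"onig's edge-colouring theorem and Euler's theorem on trails.
\end{abstract}

\noindent Keywords: antimagic labeling, regular graph, greedy algorithm.

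\section{Introduction}

Let $G=(V,E)$ be a finite simple graph, and let $f$ be a bijection from $E$ to $\{1,\ldots,|E|\}$. Write $E(v)$ for the set of edges at a vertex $v$, and call $\varphi_f(v)=\sum_{e\in E(v)}f(e)$ the \emph{vertex-sum} of $v$. The labeling $f$ is \emph{antimagic} when $\varphi_f$ is injective, and $G$ is \emph{antimagic} when such an $f$ exists. The notion is due to Hartsfield and Ringel, as is the central problem about it.

\begin{conjecture}[\cite{HR}]
All connected graphs on three or more vertices are antimagic.
\end{conjecture}

The conjecture is open, but it has been settled for regular graphs. Degree two was treated in \cite{HR}, bipartite graphs by Cranston \cite{Cra}, cubic graphs by Liang and Zhu \cite{LZ}, and all odd degrees from three on by Cranston, Liang and Zhu \cite{CLZ}. The even degrees from four on are due to Chang, Liang, Pan and Zhu \cite{CLPZ} and, independently, to B\'erczi, Bern\'ath and Vizer \cite{BBV}, whose argument was completed in a corrigendum. Recently Deng and Yu \cite{DY} proved that minimum degree seven suffices, even with prescribed vertex weights. Their proof combines a polynomial method, Hall's difference theorem and a lattice-path lemma, and it does not reach degrees four and six.

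The proofs in \cite{CLPZ} and in the corrigendum to \cite{BBV} divide the vertices into layers by distance from a root. They make every vertex-sum in a layer smaller than every vertex-sum in the next layer towards the root. To achieve this, they cover certain vertices by a matching and a family of disjoint paths of length two, called links. The existence of this cover is the hardest step: it is the key lemma of \cite{CLPZ}, and \cite{BBV} derives it from a separate paper \cite{BBV2}. The links then create exceptional components, which require a further extremal or matching argument and their own labeling rules.

Here we reprove the even-degree theorem without links, by allowing the vertex-sums of adjacent layers to interleave. Two ordinary matchings replace the cover, and one rule labels all trails.

Several ingredients come from the earlier proofs. The layers, the choice of one edge from each vertex towards the root, and the sorting of these edges by partial sums are from \cite{LZ,CLZ}. Lemma~\ref{trail} is a compact form of the alternating labeling of trails used in \cite{CLZ,CLPZ,BBV}. Reserving some further edges for large labels is also done in \cite{CLPZ,BBV}. The new step is to postpone a few vertices and sort them with the next layer. Deng and Yu \cite[Corollary 2.4]{DY} also sort adjacent vertices together, by a different method that we do not use.

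\section{Two lemmas}

This section contains two facts about bipartite graphs. They follow from these classical theorems (see \cite{West}).
\begin{itemize}
\item (K\"onig) The edges of a bipartite graph of maximum degree at most $\Delta$ can be partitioned into $\Delta$ matchings.
\item (Euler) If all degrees of a connected graph are even, its edges form a closed trail. Otherwise they can be partitioned into open trails so that each vertex of odd degree is an end of exactly one trail and no other vertex is an end.
\end{itemize}

\begin{lemma}\label{match}
Let $d\ge2$, and let $B$ be a bipartite graph with parts $X$ and $Y$. Suppose the degrees in $X$ are at most $d$ and the degrees in $Y$ lie between $1$ and $d+1$. Then $E(B)$ can be partitioned into a set $\{\sigma(y):y\in Y\}$ with $\sigma(y)$ incident to $y$, a matching $R$, and the edge set of a spanning subgraph $H$, so that the following hold. Here $P$ is the set of vertices of $Y$ covered by $R$.
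\begin{itemize}
\item[(a)] Every vertex of $X$ has degree at most $d-1$ in $H$.
\item[(b)] For $y\in P$, the end of $\sigma(y)$ in $X$ has degree exactly $d-1$ in $H$.
\item[(c)] $d|P|\le |Y|$ and $|P|\le |E(H)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_0$ be the set of vertices of degree $d$ in $X$. Among the $d|X_0|$ edges meeting $X_0$, take a maximum matching $M$, and let $Z$ be the set of vertices of $X_0$ that it misses. K\"onig's theorem gives $(d+1)|M|\ge d|X_0|=d|M|+d|Z|$, so $d|Z|\le|M|\le|Y|$. Let $\sigma(y)$ be the edge of $M$ at $y$ if there is one, and any edge at $y$ otherwise.

As $M$ is maximum, it covers every neighbour of $Z$. So the edges meeting $Z$ include no edge $\sigma(y)$, and they form a graph of maximum degree at most $d$. Partition them into $d$ matchings and let $R$ be one of these. It covers $Z$, so $|P|=|Z|$. Every vertex of $X_0$ meets $M$ or $R$, which gives (a). Every vertex of $Z$ keeps $d-1\ge1$ edges in $H$, which completes (c).

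For (b), let $zy\in R$ and $\sigma(y)=xy$. Then $xy\in M$, so $x$ has degree $d$ in $B$ and does not meet $R$. If another edge $xy'$ were equal to $\sigma(y')$, then $M$ would miss $y'$, and replacing $xy$ by $zy$ and $xy'$ would enlarge $M$.
\end{proof}

Suppose a graph $H$ is to receive the labels $a+1,\ldots,a+|E(H)|$. Put
\[
h=|E(H)|/2,\qquad c=a+h+1/2 .
\]
These labels are the integers between $c-h$ and $c+h$. We call smaller integers \emph{low} and larger ones \emph{high}; each of them differs from $c$ by more than $h$. This also applies when $H$ has no edges. For a labeling $f$ of $H$, let $D(v)$ be the sum of $f(e)-c$ over the edges $e$ of $H$ at $v$.

\begin{lemma}\label{trail}
Let $H$ be bipartite with parts $X$ and $Y$, and let $P\subseteq Y$ consist of vertices of degree at most $2k$. The labels can be assigned bijectively so that
\begin{itemize}
\item[(a)] $D(x)\ge -h$ for all $x\in X$, and $D(x)\ge0$ if $x$ has even degree;
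\item[(b)] $D(y)\le h$ for all $y\in Y$, and $D(y)\le k|P|$ if $y\in P$ has even degree.
\end{itemize}
\end{lemma}

\begin{proof}
Decompose each component into trails by Euler's theorem. Start each closed trail at a vertex of $Y$, outside $P$ if possible. Traverse all trails of even length first. Then traverse those of odd length, starting alternately in $X$ and in $Y$, the first one in $X$. Give each step from $X$ to $Y$ the smallest unused label, and each step from $Y$ to $X$ the largest unused label.

Let $\lambda$ be the number of steps made so far from $X$ to $Y$, minus the number made from $Y$ to $X$. The smallest and largest unused labels add up to $2c+\lambda$. Odd trails starting in $Y$ begin with $\lambda=1$, and all other trails begin with $\lambda=0$. Hence $\lambda\le0$ whenever we are in $X$, and $\lambda\ge0$ whenever we are in $Y$. Two consecutive steps of a trail use the smallest and the largest label available before them. So their labels add up to at most $2c$ if their middle vertex is in $Y$, and to at least $2c$ if it is in $X$.

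It remains to count the contribution of the ends of trails, and each vertex is an end of at most one trail. An open trail ends at vertices of odd degree and contributes between $-h$ and $h$ to each. For a closed trail of length $2\ell$, the first and last edges together contribute $\ell-1<h$ to its starting vertex. If that vertex is in $P$, then so are all vertices of the trail in $Y$, and $2\ell\le 2k|P|$.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{main}
Every regular graph of degree $2k+2$, where $k\ge1$ is an integer, is antimagic.
\end{theorem}

Let $G$ be such a graph. It is enough to treat the connected case. Indeed, by regularity, adding a constant to all labels of a component keeps its vertex-sums distinct. If the components receive successive intervals of labels, then later components have larger vertex-sums.

Fix a root $v^*$. Let $L_i$ be the set of vertices at distance $i$ from $v^*$, let $n_i=|L_i|$, and let $L_p$ be the last nonempty layer. Each vertex $v\in L_i$ with $i\ge1$ will have an edge $\sigma(v)$ to a vertex of $L_{i-1}$, its \emph{parent}. Let $s(v)$ be the sum of the labels on the other $2k+1$ edges at $v$, and let $\mu(v)$ be the largest of those labels. Thus
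\[
\varphi_f(v)=s(v)+f(\sigma(v)).
\]
The plan is to give the edges $\sigma(v)$ increasing labels in an order along which $s(v)$ never decreases. This order will follow the layers towards the root, except that some vertices covered by the matchings $R$ of Lemma~\ref{match} wait for the next layer. The parent of a waiting vertex receives an unusually large label, but its other $2k$ labels are small enough to make up for it.

For $i\ge2$, apply Lemma~\ref{match} with $d=2k+1$ to the edges between $X=L_{i-1}$ and $Y=L_i$. This defines $\sigma$ on $L_i$, together with $R_i$, $P_i$ and $H_i$. For $v\in L_1$ let $\sigma(v)=vv^*$, and let $R_1$, $P_1$ and $E(H_1)$ be empty.

A vertex $v\ne v^*$ is \emph{ready} if $\sigma(v)$ is the only unlabeled edge at $v$, so that $s(v)$ is known. To \emph{finish} a ready vertex $v$ is to give $\sigma(v)$ the smallest unused label. We label $G$ in stages $i=p,p-1,\ldots,1$. Stage $i$ has four steps, each of which uses the smallest labels still available.
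\begin{enumerate}
\item Label the edges inside $L_i$ in any order.
\item Label $H_i$ by Lemma~\ref{trail}, with $X=L_{i-1}$, $Y=L_i$ and $P=P_i$. Write $c_i,h_i$ for the numbers $c,h$, and put $T_i=(2k+1)c_i+h_i$.
\item Label $R_i$ in any order.
\item While some ready vertex $v$ has $s(v)\le T_i$, finish a ready vertex with the smallest value of $s$. Vertices that become ready during this step take part in it.
\end{enumerate}

\begin{lemma}\label{stage}
The following hold for $1\le i\le p$.
\begin{itemize}
\item[(A)] At the end of stage $i$, the finished vertices are exactly those of $L_i\cup\dots\cup L_p$, except possibly for some vertices of $P_i$, which are ready.
\item[(B)] If $i\ge2$ and $x\in L_{i-1}$, then $s(x)\ge 2kc_i+\mu(x)>T_i$ once $x$ is ready.
\item[(C)] If $y\in P_i$, then $s(y)\le T_i+n_i$.
\item[(D)] If $i<p$, then $c_{i+1}+h_{i+1}+n_{i+1}\le c_i-h_i$ and $T_{i+1}+n_{i+1}\le T_i$.
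\end{itemize}
\end{lemma}

We first deduce the theorem. By (A) and $P_1=\emptyset$, every edge gets a label. Suppose $u$ is finished in stage $i$ and $v$ is finished after $u$. We claim that $s(u)\le s(v)$. This is clear if $v$ is ready when $u$ is chosen. Otherwise (A) shows that $v\in L_j$ with $j\le i$. If $j<i$, then (B) and (D) give
\[
s(v)>T_{j+1}\ge T_i\ge s(u).
\]
If $j=i$, then $v$ is the parent of a vertex $y$ that is unfinished when $u$ is chosen, possibly $u$ itself. By (A), $y$ lies in $P_{i+1}$ and is ready. Since $\mu(v)\ge f(\sigma(y))>c_i$, statements (B), (D) and (C) give
\[
s(v)>2kc_{i+1}+c_i\ge T_{i+1}+n_{i+1}\ge s(y)\ge s(u).
\]
This proves the claim. As $f(\sigma(u))<f(\sigma(v))$, we get $\varphi_f(u)<\varphi_f(v)$.

Now consider the root. Its edges are labeled in Step 4 of stage $1$, so their labels exceed $c_1$. One of them has label $|E|$, because every vertex of $L_2\cup\dots\cup L_p$ is finished before its parent. Since $h_1=0$ and $s(v)\le T_1$ for every $v\ne v^*$,
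\[
\varphi_f(v^*)>(2k+1)c_1+|E|=T_1+|E|\ge\varphi_f(v).
\]
Thus $f$ is antimagic, and Theorem~\ref{main} follows from the lemma.

\begin{proof}[Proof of Lemma~\ref{stage}]
Assume the lemma for all indices greater than $i$. Write $c=c_i$ and $h=h_i$, and take $D$, ``low'' and ``high'' with respect to $H_i$. If $i<p$, write $n=n_{i+1}$, and call a vertex of $P_{i+1}$ \emph{late} if it is unfinished when stage $i$ begins. If $i=p$, no vertex is late.

\medskip\noindent\emph{Proof of (D).}
Each vertex of $L_{i+1}$ is in $P_{i+1}$ or was finished in stage $i+1$. So Steps 3 and 4 of that stage used at least $n$ labels, which gives the first inequality. It follows that $T_{i+1}+n\le(2k+1)c\le T_i$.

\medskip\noindent\emph{Proof of (B).}
No edge at $x$ is labeled before Step 2 of stage $i$, so its edges outside $H_i$ get high labels. By Lemma~\ref{match}(a), at least one of the $2k+1$ labels counted in $s(x)$ is high. Hence $\mu(x)>c+h$. If only one is high, then $x$ has degree $2k$ in $H_i$ and $D(x)\ge0$. Otherwise a second high label makes up for $D(x)\ge-h$. In both cases the $2k$ labels other than $\mu(x)$ add up to at least $2kc$, proving (B).

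In particular, no vertex of $L_{i-1}$ is finished in stage $i$, and therefore no vertex nearer to the root becomes ready in this stage.

\medskip\noindent\emph{Proof of (C).}
Let $y\in P_i$. It has at least two neighbours in $L_{i-1}$, so by Lemma~\ref{match}(b) it is not the parent of a late vertex. Thus $y$ is ready after Step 3. Its edge in $R_i$ has label less than $c+h+|P_i|$. Each of the other $2k$ edges counted in $s(y)$ lies in $H_i$ or has a low label. If all lie in $H_i$, then $D(y)\le k|P_i|$. Otherwise a low label makes up for $D(y)\le h$. In both cases, by Lemma~\ref{match}(c),
\[
s(y)\le T_i+(k+1)|P_i|\le T_i+n_i .
\]

\noindent\emph{Proof of (A).}
It remains to show that stage $i$ finishes all late vertices and all vertices of $L_i\setminus P_i$. A late vertex $y$ is ready when the stage begins and has $s(y)\le T_{i+1}+n\le T_i$, so it is finished.

Let $v\in L_i\setminus P_i$. If $v$ is not the parent of a late vertex, then it is ready after Step 3, and each edge counted in $s(v)$ lies in $H_i$ or has a low label. So $s(v)\le(2k+1)c+D(v)\le T_i$, and $v$ is finished.

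Finally, suppose $v$ is the parent of a late vertex $y$. We bound the label of $\sigma(y)$. Any $w\in L_i$ finished before $y$ has $s(w)\le s(y)\le T_{i+1}+n$. By (B) for $i+1$,
\[
c_{i+1}+h_{i+1}<\mu(w)\le c_{i+1}+h_{i+1}+n .
\]
The $n$ labels in this range were used in stage $i+1$, so each lies on an edge with at most one end in $L_i$. Hence there are at most $n$ such vertices $w$. There are also at most $n$ late vertices, so $y$ is among the first $2n$ vertices finished in stage $i$. Since $|R_i|\le 2h$ by Lemma~\ref{match}(c), we have $f(\sigma(y))<c+3h+2n$.

By Lemma~\ref{match}(b), the other $2k$ edges counted in $s(v)$ lie in $H_{i+1}$. By (D), their labels are less than $c-h-n$. So $v$ becomes ready when $y$ is finished, and
\begin{align*}
s(v)&<(c+3h+2n)+2k(c-h-n)\\
&=T_i-(2k-2)(h+n)\le T_i .
\end{align*}
Thus $v$ is finished in stage $i$ as well.
\end{proof}

\end{document}
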